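\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{situation}[definition]{Situation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Zreg}{Z^{\mathrm{reg}}}

\title[Stabiliser reduction for graded additive groups]
{A short proof of stabiliser reduction for graded additive groups}
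\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiao proved that an algorithm of equivariant blow-ups turns an action of
$\Ga^r\rtimes_w\Gm$ on an affine cone into one whose $\Ga^r$-stabilisers have
constant dimension, so that a geometric $\Ga^r$-quotient exists. We give a short,
self-contained proof. Termination is read off from the degrees of a few functions
that are affine-linear along the orbits. These degrees also bound the number of
steps in advance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ with
$\operatorname{char}\Bbbk=0$. Fix positive integers $r$ and $w$, put $U:=\Ga^r$,
and form the semi-direct product $U\rtimes_w\Gm$ in which $\Gm$ scales $U$ with
weight $w$.

\begin{situation}\label{sit}
We are given an \emph{affine cone of varieties} $\pi:C\to S$. This means that $C$
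and $S$ are varieties and $C=\underline{\Spec}_S\mathcal A$ for a quasi-coherent
graded algebra $\mathcal A=\bigoplus_{n\ge0}\mathcal A_n$ with
$\mathcal A_0=\mathcal O_S$. The group $U\rtimes_w\Gm$ acts on $C$, the morphism
$\pi$ is invariant, and $\Gm$ acts through the grading. We write $Z\subseteq C$
for the zero section.
\end{situation}

\subsection{Quotients of unstable strata}
An unstable stratum of a reductive group action is induced from the action of a
parabolic subgroup on an affine cone \cite{Kir84}. To form a quotient of the
stratum, one first divides this cone by the unipotent radical, which is graded by
a one-parameter subgroup. Situation~\ref{sit} arises when the grading has a single
weight. See \cite{HJ21} and \cite[\S1.1]{Qia24} for the related moduli problems.

\subsection{Current state}
B\'erczi, Doran, Hawes and Kirwan \cite{BDHK16,BDHK18} constructed quotients by
graded unipotent groups under hypotheses on the stabilisers. In
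Situation~\ref{sit} it is enough that $\dim\Stab_U$ be constant on $C$. Related
criteria go back to Greuel and Pfister \cite{GP93}. The newer constructions in
\cite{Mod25,HHJ26,CM26} also assume a condition on the stabilisers.

It was proposed in \cite{BDHK16} to reach such a condition by repeated blow-ups.
Cooper and Modin \cite{CM26} record that the argument given there has a gap, and
they mention forthcoming work of Rydh on the reduction of stabilisers. In
Situation~\ref{sit}, one blow-up suffices if the minimum of $\dim\Stab_U$ is
already attained on $Z$ \cite{Qia22}. Qiao \cite{Qia24} removed this assumption by
proving the theorem below. That proof is the only earlier one we know.

\subsection{Main result and layout}
The \emph{modification} of $\pi$ along an invariant closed subscheme other than
$C$ is the open Bia\l ynicki-Birula stratum $\pi':C'\to S'$ of the blow-up. It is
again in Situation~\ref{sit} (see \S\ref{ss:charts}). Let $\Zreg\subseteq Z$ be
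the open set on which $\dim\Stab_U|_Z$ is smallest. As in \cite{Qia24}, its
complement carries the determinantal scheme structure (see \S\ref{ss:centreI}),
and $\overline{U.T}$ denotes the scheme-theoretic image of $U\times T\to C$.

\begin{theorem*}[Qiao {\cite[Theorem 3.2]{Qia24}}; Theorem~\ref{thm:main} below]
Consider the following algorithm.
\begin{itemize}
\item[(i)] Start with $\pi:C\to S$ as in Situation~\ref{sit}.
\item[(ii)] Replace $\pi$ by its modification along
$\overline{U.(Z\setminus\Zreg)}$ \textup{(Modification I)}.
\item[(iii)] Stop if $\min_{z\in Z}\dim\Stab_U(z)=\min_{x\in C}\dim\Stab_U(x)$.
Otherwise replace $\pi$ by its modification along $U.Z$
\textup{(Modification II)} and go back to \textup{(ii)}.
\end{itemize}
Every step is well defined, and the algorithm stops. On the final cone
$\dim\Stab_U$ is constant, and there is a $\Gm$-equivariant geometric quotient
$C\to C/U$.
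\end{theorem*}

Here is why it stops. Let $m$ be the dimension of a general orbit. Before running
the algorithm, choose homogeneous functions $h_1,\dots,h_m$ that are affine-linear
along every orbit and are coordinates on a general one. If $\deg h_j>w$, then
$h_j$ and its slopes have positive degree and so vanish on $Z$. Hence $h_j$
vanishes on $U.Z$, and Modification~II allows us to divide it by an invariant of
positive degree. The new functions have the same properties as the old ones. Once
all their degrees equal $w$, the test in (iii) succeeds.

The proof in \cite{Qia24} follows instead a lexicographic index $(d,e)$, where $e$
is the lowest degree in a Fitting ideal that depends on $d$. It needs a
determinantal analysis of that lowest graded piece \cite[Lemma A.1]{Qia24}, which
is then applied to each type of modification
\cite[Corollary 4.2, Proposition 5.2]{Qia24}. Choosing the $h_j$ at the outset
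removes this analysis. It also bounds the number of steps in terms of the input.

Two ideas are taken from \cite{Qia24}: the use of Cramer's rule for
Modification~I, and the observation that dividing by a lowest-degree equation of
$U.Z$ lowers degrees. Lemma~\ref{lem:slice} is a form of the classical slice
theorem \cite{Fre17}. For $r=1$ our functions are the \emph{local slices} of that
theory, and Lemma~\ref{lem:frame} adapts the usual way of finding one
(cf.\ \cite[Remark 1.3]{Kem17}). All of these are proved below.

Section~\ref{sec:prelim} constructs the $h_j$. Section~\ref{sec:main} deduces the
theorem from the properties of the two modifications, which are established in
Sections~\ref{sec:I} and~\ref{sec:II}. The appendix is not needed for the theorem.
It shows that a similar descent makes repeated Modification~II terminate for every
graded unipotent group.

\subsection{A working example}
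\begin{example}\label{ex}
Let $r=1$ and $n\ge0$. Put $C_n:=\Spec\Bbbk[s,t,h]$, where $s,t,h$ have degrees
$0,1,w+n$, and let $U$ act through $\xi=s^2t^n\,\partial/\partial h$. The function
$h$ is affine-linear along the orbits. The algorithm produces
\[
C_n\xleftarrow{\ \mathrm{II}\ }C_{n-1}\xleftarrow{\ \mathrm{II}\ }\cdots
\xleftarrow{\ \mathrm{II}\ }C_0\xleftarrow{\ \mathrm{I}\ }
\Spec\Bbbk[s,t/s^2,h/s^2],
\]
where trivial modifications are omitted and each arrow II divides $h$ by $t$.
This is checked in \S\ref{ss:exI} and \S\ref{ss:exII}.
\end{example}

\subsection*{Convention}
Varieties are integral, separated and of finite type over $\Bbbk$, and points are
closed points. An empty determinant equals $1$.

\section{Preliminaries}\label{sec:prelim}

Assume Situation~\ref{sit}. A \emph{chart} of $C$ is the preimage $\Spec A$ of a
non-empty affine open subset of $S$. Thus $A=\bigoplus_{n\ge0}A_n$ is a graded
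domain, in which $Z$ has ideal $A_{>0}$.

\subsection{Lie algebra actions}
Identify $U$ with its Lie algebra $\fu$. The elements $\xi\in\fu$ act on $A$ as
commuting derivations with $\xi A_n\subseteq A_{n-w}$, and Taylor's formula reads
\begin{equation}\label{eq:taylor}
h(\xi.x)=\sum_{n\ge0}\frac{(\xi^nh)(x)}{n!}.
\end{equation}
For a subspace $V\subseteq U$, the invariant ring $A^V$ is therefore the common
kernel of the $\xi\in V$. It is graded and $\fu$-stable, and it contains $A_0$.

\subsection{Unipotent stabilisers}
We use orbit dimensions in place of stabiliser dimensions, and put
\[
m:=\max_{x\in C}\dim U.x,\qquad b:=\max_{z\in Z}\dim U.z.
\]
Then $b\le m$, and the test in step (iii) asks whether $b=m$.

In characteristic zero, the dimension of an orbit is the rank of the differential
of the orbit map. So for $x\in\Spec A$,
\begin{equation}\label{eq:rank}
\dim U.x\ge s\iff\text{some minor }\det(\beta_ih_j)_{1\le i,j\le s}
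\text{ is non-zero at }x,
\end{equation}
where $\beta_i\in\fu$ and the $h_j\in A$ are homogeneous. If $x\in Z$, every $h_j$
in such a minor has degree $w$, since otherwise its column vanishes on $Z$.

Condition \eqref{eq:rank} is open. Hence the value $m$ is taken on a dense open
subset of $C$, and the value $b$ on the dense open subset $\Zreg$ of $Z$. In
particular, modifications do not change $m$.

\subsection{Frames and slices}
\begin{definition}
A \emph{frame of length $s$} on a chart $\Spec A$ is a sequence of homogeneous
elements $h_1,\dots,h_s\in A$ such that
\begin{itemize}
\item $\xi h_j\in A^U$ for all $\xi\in\fu$ and all $j$;
\item $\Delta:=\det(\beta_ih_j)\ne0$ for some $\beta_1,\dots,\beta_s\in\fu$.
\end{itemize}
\end{definition}

By \eqref{eq:taylor}, the first condition says that $h_j$ is affine-linear along
orbits. The second forces $\deg h_j\ge w$.

\begin{lemma}\label{lem:slice}
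Given such a frame, let $V\subseteq U$ be the span of the $\beta_i$, let
$X:=\Spec A[1/\Delta]$, and let $Y\subseteq X$ be the zero locus of the $h_j$.
Then the action map $V\times Y\to X$ is an isomorphism. If $x\in X$ and
$\dim U.x=s$, then $U.x=V.x$.
\end{lemma}

\begin{proof}
The matrix $M=(\beta_ih_j)$ has invariant entries, so the functions
$(f_1,\dots,f_s):=(h_1,\dots,h_s)M^{-1}$ on $X$ satisfy $\beta_if_j=\delta_{ij}$.
By \eqref{eq:taylor}, the map $f:=\sum_jf_j\beta_j:X\to V$ satisfies
$f(v.x)=v+f(x)$ for $v\in V$. As $Y=f^{-1}(0)$, the action map has the inverse
$x\mapsto\big(f(x),(-f(x)).x\big)$. Finally, $V.x$ is a closed $s$-dimensional
subset of the irreducible variety $U.x$, which gives the last claim.
\end{proof}

\begin{corollary}\label{cor:product}
If $Z=\Zreg$, then $C$ is covered by charts $X\cong V\times Y$ as in
Lemma~\ref{lem:slice}, with $\dim V=b$ and $Z\cap X\subseteq Y$.
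\end{corollary}

\begin{proof}
At each $z\in Z$, some minor $\Delta=\det(\beta_ih_j)\in A_0$ of size $b$, with
all $h_j\in A_w$, is non-zero. These $h_j$ vanish on $Z$, and they form a frame
because $\xi h_j\in A_0$. The resulting chart $\Spec A[1/\Delta]$ contains the
fibre of $\pi$ through $z$.
\end{proof}

\begin{lemma}\label{lem:frame}
Every chart has a frame of length $m$.
\end{lemma}

\begin{proof}
We start from the empty frame and show that a frame of length $s<m$ can be
extended. In the notation of Lemma~\ref{lem:slice}, the dense open set $X$
contains a $U$-orbit of dimension $m>s$. So the projection $X\to Y$ is not
$U$-invariant, and some $V$-invariant function on $X$ is not $U$-invariant.
Multiplying it by a power of $\Delta$ shows that $A^V\ne A^U$.

Let $h_{s+1}$ be a homogeneous element of $A^V\setminus A^U$ of least degree. Each
$\xi h_{s+1}$ lies in $A^V$ and has smaller degree, so it lies in $A^U$. Choose
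$\beta_{s+1}$ with $\beta_{s+1}h_{s+1}\ne0$. Since $\beta_ih_{s+1}=0$ for
$i\le s$, the enlarged determinant is $\Delta\cdot\beta_{s+1}h_{s+1}\ne0$.
\end{proof}

\begin{definition}
Let $\nu(\pi)$ be the least integer $n\ge0$ such that some chart has a frame of
length $m$ with all degrees at most $w+n$. It exists by Lemma~\ref{lem:frame}.
\end{definition}

\subsection{Charts of a modification}\label{ss:charts}
Both centres in the algorithm have the form $\overline{U.T}$ for a closed
subscheme $T\subseteq Z$. If $T$ has ideal $I\supseteq A_{>0}$ on a chart, then by
\eqref{eq:taylor} the centre has ideal
\[
J=\{h\in A:\ \xi_1\cdots\xi_nh\in I\text{ for all }n\ge0
\text{ and }\xi_1,\dots,\xi_n\in\fu\}.
\]
This ideal is homogeneous and $\fu$-stable, and
\begin{equation}\label{eq:member}
h\in I\quad\text{and}\quad\fu h\subseteq I\cap A^U
\qquad\Longrightarrow\qquad h\in J.
\end{equation}

Suppose $J\ne0$, and let $k$ be the least degree with $J_k\ne0$. It is the same on
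all charts, because $C$ is integral. Any non-zero $a\in J_k$ is $U$-invariant,
since $\xi a\in J_{k-w}=0$. Hence the subring $A[J/a]\subseteq\Bbbk(C)$ is
$\fu$-stable, and it is graded in non-negative degrees.

Let $C'$ be the union of the open subsets $\Spec A[J/a]$ of the blow-up. To cover
$C'$ it is enough to take $a$ from a set of generators of the $A_0$-module $J_k$.
The subsets given by $a$ and $a'$ overlap where the degree-zero function $a'/a$ is
invertible. So they are charts of an affine cone $\pi':C'\to S'$ in
Situation~\ref{sit}, where $S'$ is $\Proj\bigoplus_n(J_k)^n$ over $\Spec A_0$.

This cone is the open Bia\l ynicki-Birula stratum, that is, the modification.
Indeed, its zero section $Z'$ is open in the $\Gm$-fixed locus of the blow-up and
proper over $S$, so it is a component of that locus. Every point of $C'$ flows to
$Z'$, and the $\Gm$-stable open set $C'$ contains every point that does.

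Since $A\subseteq A[J/a]$, a frame on $C$ remains a frame on $C'$. Therefore
\begin{equation}\label{eq:monotone}
\nu(\pi')\le\nu(\pi).
\end{equation}

\section{Main theorems}\label{sec:main}

\subsection{GIT with constant stabiliser dimension}
\begin{theorem}[cf.\ \cite{BDHK16}]\label{thm:quotient}
If $\dim\Stab_U$ is constant on $C$, then $C/U:=\underline{\Spec}_S\mathcal A^U$
is an affine cone of varieties, and $C\to C/U$ is a smooth, affine,
$\Gm$-equivariant geometric quotient.
\end{theorem}

\begin{proof}
The derivations $\xi$ are $\mathcal O_S$-linear and homogeneous. So $\mathcal A^U$
is a quasi-coherent graded subalgebra, and $C\to C/U$ is $\Gm$-equivariant. Take a
chart $\Spec A\cong V\times Y$ from Corollary~\ref{cor:product}. All $U$-orbits
have dimension $b$, so by Lemma~\ref{lem:slice} they coincide with the $V$-orbits.
Thus $A^U=A^V\cong\mathcal O(Y)$, and $C\to C/U$ is locally the projection
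$V\times Y\to Y$, whose fibres are the $U$-orbits. All the claims follow.
\end{proof}

\subsection{Algorithm of modifications}
\begin{theorem}\label{thm:main}
For any input $\pi$ in Situation~\ref{sit}, the algorithm \textup{(i)--(iii)} is
well defined, and it stops after at most $\nu(\pi)$ applications of
Modification~II. On its output, $\dim\Stab_U$ is constant and a $\Gm$-equivariant
geometric $U$-quotient exists.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:I}, step (ii) is always defined and achieves $Z=\Zreg$.
If the test in (iii) then fails, $U.Z$ is a closed subvariety other than $C$ by
Lemma~\ref{lem:closed}, so Modification~II is defined.

The non-negative integer $\nu$ never increases, by \eqref{eq:monotone}, and it
drops at each Modification~II, by Proposition~\ref{prop:II}. This proves
termination and the bound.

The output comes from step (ii) and satisfies $b=m$. By Proposition~\ref{prop:I},
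all its points satisfy $b\le\dim U.x\le m$. So $\dim\Stab_U$ is constant, and
Theorem~\ref{thm:quotient} gives the quotient.
\end{proof}

\section{Modification I}\label{sec:I}

\subsection{Centre of the modification}\label{ss:centreI}
On a chart, let $I_0\subseteq A_0$ be the ideal generated by the minors
$\det(\beta_ih_j)$ of size $b$ with $\beta_i\in\fu$ and $h_j\in A_w$. By
\eqref{eq:rank}, $I_0\ne0$, and the ideal $I:=I_0+A_{>0}$ cuts out
$Z\setminus\Zreg$. We give $Z\setminus\Zreg$ this scheme structure.

\begin{remark}
The algorithm is exactly that of \cite{Qia24}. There $I$ is defined as $A_{>0}$
plus the $(r-b)$th Fitting ideal of the cokernel of
$\Omega_{A/A_0}\to\fu^*\otimes A$. This Fitting ideal is generated by all minors
of size $b$ in \eqref{eq:rank}, and those with some $\deg h_j\ne w$ lie in
$A_{>0}$. The stopping test is also written there as $e(\pi)=\infty$. This means
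that all minors of size $b+1$ vanish, that is, $b=m$.
\end{remark}

\subsection{Statement and proof}
\begin{proposition}\label{prop:I}
Modification~I is always defined. It satisfies $\dim U.x\ge b$ for all $x\in C'$,
with equality for $x\in Z'$.
\end{proposition}

\begin{proof}
We have $J_0=I_0\ne0$. So the modification is defined, and $C'$ is covered by the
charts $\Spec A[J/a]$ in which $a=\det M$ is a non-zero generating minor of $I_0$,
say with $M=(\beta_ih_j)$. Following \cite[Proposition 4.1]{Qia24}, put
\[
(g_1,\dots,g_b):=(h_1,\dots,h_b)\adj M,\qquad g_j\in A_w.
\]
By Cramer's rule, $\xi g_j$ is the minor obtained from $\det M$ by replacing
$\beta_j$ with $\xi$. Hence $\xi g_j\in I_0$ for all $\xi$, and
$\beta_ig_j=\delta_{ij}a$. By \eqref{eq:member}, $g_j\in J$. The functions $g_j/a$
are thus regular on the chart and satisfy $\beta_i(g_j/a)=\delta_{ij}$. The
inequality follows from \eqref{eq:rank}.

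The rings $A$ and $A[J/a]$ agree once $a\in A_0$ is inverted. So a general point
of $Z'$ has an orbit of dimension $b$, and by semicontinuity no point of $Z'$ has
a larger one.
\end{proof}

\subsection{Modification I in Example~\ref{ex}}\label{ss:exI}
On $C_n$ with $n>0$ we have $b=0$, and the centre is empty. On $C_0$ we have $b=1$
and $J=I=(s^2,t,h)$. The result is $\Spec\Bbbk[s,t/s^2,h/s^2]$, on which $U$ acts
freely because $\xi(h/s^2)=1$. The scheme structure matters here: the reduced
centre $(s,t,h)$ would only give $\xi(h/s)=s$.

\section{Modification II}\label{sec:II}

In this section $Z=\Zreg$ and $b<m$, as is the case whenever the test in step
(iii) fails.

\subsection{Centre of the modification}
\begin{lemma}\label{lem:closed}
The set $U.Z$ is closed and is not all of $C$.
\end{lemma}

\begin{proof}
On a chart $X\cong V\times Y$ from Corollary~\ref{cor:product},
Lemma~\ref{lem:slice} gives $U.z=V.z$ for $z\in Z\cap X$. So $U.Z$ meets $X$ in
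the closed set $V\times(Z\cap X)$. All orbits in $U.Z$ have dimension $b<m$, so
$U.Z\ne C$.
\end{proof}

The centre is therefore the one described in \S\ref{ss:charts} for $I=A_{>0}$, and
its ideal satisfies $0\ne J\subseteq A_{>0}$.

\subsection{Statement and proof}
\begin{proposition}\label{prop:II}
Modification~II satisfies $\nu(\pi')<\nu(\pi)$.
\end{proposition}

\begin{proof}
Take a frame $h_1,\dots,h_m$ on a chart $\Spec A$, with all degrees at most
$w+\nu(\pi)$. If all degrees were $w$, then $\Delta$ would be a non-zero element
of $A_0$, and \eqref{eq:rank} would give $b=m$. Hence $\nu(\pi)\ge1$.

Let $a\ne0$ be a homogeneous element of $J$ of least degree. It is invariant and
has positive degree. If $\deg h_j>w$, then $h_j$ and all the invariants $\xi h_j$
lie in $A_{>0}$, so $h_j\in J$ by \eqref{eq:member}. Replace each such $h_j$ by
$h_j/a\in A[J/a]$, and keep those of degree $w$. The derivatives
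$\xi(h_j/a)=(\xi h_j)/a$ are still invariant, and $\Delta$ is only divided by a
power of $a$. We obtain a frame of length $m$ on the chart $\Spec A[J/a]$ of $C'$,
with all degrees at most $w+\nu(\pi)-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Modification II in Example~\ref{ex}}\label{ss:exII}
On $C_n$ with $n>0$, the group $U$ fixes $Z$ pointwise, so $J=(t,h)$. Its lowest
graded piece is $A_0t$, and the modification is
$\Spec\Bbbk[s,t,h/t]\cong C_{n-1}$. Starting from $C_n$, the algorithm thus
applies Modification~II exactly $n$ times. The frame $h$ shows that $\nu\le n$, so
the bound in Theorem~\ref{thm:main} is attained.

\appendix
\section{Several weights}

Now let $U$ be any unipotent group with a $\Gm$-action whose weights on $\fu$ are
positive, and let $U\rtimes\Gm$ act as in Situation~\ref{sit}. This case is left
open in \cite{Qia24}. Criterion \eqref{eq:rank} and the definitions of $b$ and $m$
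are unchanged. So is the description of a modification by the charts
$\Spec A[J/a]$ with $a$ invariant, because $\fu$ is still spanned by homogeneous
derivations of negative degree. Frames of length $m$ need not exist, but a count
of monomials can replace them. We prove only that $b=m$ is reached, and do not
extend Modification~I.

\begin{proposition}
The process of modifying $\pi$ along $\overline{U.Z}$ for as long as $b<m$ stops
after finitely many steps.
\end{proposition}

\begin{proof}
We may assume $m\ge1$. Put $L:=\Bbbk(C)^U$. On a chart, choose homogeneous
$x_1,\dots,x_m$ with $\det(\beta_ix_j)\ne0$ for some $\beta_i\in\fu$. The
$\beta_i$ are $L$-linear derivations, so the $x_j$ are algebraically independent
over $L$ by the Jacobian criterion. The $(n+1)^m$ monomials in the $x_j$ with
exponents at most $n$ have degree at most $D:=n\sum_j\deg x_j$. Fixing a large
$n$, we obtain a set $H$ with the following property:
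\begin{itemize}
\item[$(*)$] $H$ consists of more than $(D+1)^{m-1}$ homogeneous functions of
degree at most $D$ on one chart, and they are linearly independent over $L$.
\end{itemize}
It suffices to show that if $b<m$, then any finite set $H$ satisfying $(*)$ on $C$
yields one on $C'$ with a smaller sum of degrees.

Work on the chart $\Spec A$ of $H$. Choose weight vectors
$\xi_1,\dots,\xi_b\in\fu$ whose vector fields are independent at a general
$z\in Z$. For such $z$, the map $t\mapsto\exp(\sum_it_i\xi_i).z$ has injective
differential at $0$, so its image is dense in $U.z$. The ideal $J$ of
$\overline{U.Z}$ is therefore the kernel of the pull-back
\[
A\longrightarrow A_0[t_1,\dots,t_b]
\]
along $(t,z)\mapsto\exp(\sum_it_i\xi_i).z$. This map is $A_0$-linear, and it is
graded if $\deg t_i$ is the weight of $\xi_i$. In degrees at most $D$, the target
is free over $A_0$ of rank at most $(D+1)^b<|H|$. Hence some non-trivial
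combination $g=\sum_{h\in H}c_hh$ with $c_h\in A_0$ lies in $J$. As $J$ is
homogeneous, we may assume that all terms of $g$ have the same degree.

Let $a\ne0$ be a homogeneous element of $J$ of least degree. Replace one $h$ with
$c_h\ne0$ by $g/a$. Since $a$ and all $c_h$ lie in $L$, the new set satisfies
$(*)$ on $\Spec A[J/a]$. Its sum of degrees is smaller by $\deg a>0$.
\end{proof}

\end{document}
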